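\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{condP}{Condition P}
\newtheorem*{condS}{Condition S}

\title{Identification and Inference for Regression on Latent Topics\\
with an Unknown Distribution}
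\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression on latent topic shares is meaningful only if the topics are
identified. With documents of fixed length, existing guarantees rely on
anchor-type restrictions on the topics or on a specified family of
distributions for the shares, usually the Dirichlet. We show that an
ordinary continuous covariate can replace both. Suppose that the covariate
shifts topic prevalence through a logit link, as in the structural topic
model, and let the document-level heterogeneity have an unknown distribution
with arbitrary correlation across topics. The conditional word moments then
satisfy a differential equation that does not involve this distribution. The
equation is linear in a matrix whose eigenvectors are the topics. For a
polynomial or spline prevalence index, and under a moment condition, two
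words per document identify the number of topics, the topics, the prevalence
effects and the downstream regression coefficient. In particular, the
structural topic model is identified whenever no two topics respond
identically to the covariates. With four words the index can be an unknown
smooth function, for an open dense set of distributions. In both cases, least
squares and one eigendecomposition give root-\(n\) asymptotically normal
estimators with feasible standard errors. We also prove converses. Tied
responses, or a covariate with finite support, rule out identification at
every fixed document length, and one word does not allow root-\(n\) estimation
of the topics.
\end{abstract}

\section{Introduction and Literature Review}\label{sec:intro}

Topic models enter empirical work through two regressions. In one, an outcome
is explained by the topic shares of a document \citep{MuellerRauh2018}. In the
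other, the shares are explained by characteristics of the document, such as
its date or its institutional setting \citep{Hansen2018,Roberts2016}. The
coefficients of both regressions are defined relative to the topics. They
cannot be interpreted until the topics themselves are identified.

Let the \(N\) tokens of document \(i\) be drawn from the word distribution
\(Oh_i\), where the columns of \(O\) are the \(k\) topics and \(h_i\) is the
vector of shares. The downstream equation is
\[
  Y_i=\beta^\top h_i+\delta^\top z_i+\varepsilon_i ,
\]
with observed controls \(z_i\). Inference on \(\beta\) faces two obstacles when
\(N\) is fixed. The first is measurement error in any estimate of \(h_i\).
\citet{Battaglia2025} show that this error invalidates two-step confidence
intervals. They propose a bias correction for documents whose length is at
least of order \(\sqrt n\), and joint estimation under a parametric law for
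\(h_i\). The second obstacle is that \((O,h_i)\) and \((OT,T^{-1}h_i)\) generate
the same text, so that conclusions may be driven by the prior
\citep{KeMontielNesbit2024}.

Two kinds of assumption have been used to determine \(T\). The first is
geometric. It requires anchor words that occur in a single topic
\citep{Arora2012,Bing2020,KeWang2024}, or a weaker scattering condition on the
topic matrix \citep{Huang2016}. The anchor assumption is testable, and
\citet{Freyaldenhoven2025} reject it in one of two corpora of Federal Reserve
discussions. Scattering conditions can be placed on the shares instead, but the
resulting consistency guarantees require long documents \citep{Chen2023}.

The second kind of assumption specifies the distribution of \(h_i\). For the
Dirichlet law, \citet{Anandkumar2012} recover the topics from three tokens, and
\citet{Do2025} develop a general identification theory. Recent spectral work
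retains this law \citep{CirkovicWang2026}, and \citet{Arabshahi2017} extend the
method to a class of normalized infinitely divisible laws. The closest
predecessor of this paper is \citet{Jiang2026}, who identifies the Dirichlet
concentration by a commutativity restriction and obtains root-\(n\) inference
for \(\beta\) at fixed \(N\). That paper leaves non-Dirichlet and correlated
topics open. The gap matters in practice, because under a Dirichlet law every
two shares are negatively correlated. Applied researchers often turn to the
logistic-normal model of \citet{BleiLafferty2007} or to its version with
covariates, the structural topic model of \citet{Roberts2016}. We know of no
identification theorem for the latter at fixed document length that avoids
anchor-type conditions.

We show that the covariates of the structural topic model identify the topics,
and that normality is not needed. Suppose that
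\(h_{ij}\propto a_{ij}\exp\{m_j(q_i)\}\), where \(q_i\) is observed and the
baseline shares \(a_i\) are independent of \(q_i\), with unknown distribution.
Let \(M_1(q)\) be the conditional mean of a token and \(M_2(q)\) the conditional
cross moment of two tokens. For scalar \(q\),
\begin{equation}\label{eq:intro}
  M_1'(q)=C(q)M_1(q)-M_2(q)C(q)^\top\ones,
  \qquad C(q)=O\diag\{m'(q)\}O^+ .
\end{equation}
The distribution of \(a_i\) does not appear in \eqref{eq:intro}. The equation is
linear in \(C\), all its other terms are observable, and the topics are
eigenvectors of \(C\). What has to be proved is that the solution is unique. The
paper makes three contributions.

First, we prove identification (Theorem~\ref{thm:id}). If \(m\) is a polynomial
of any degree on some open set, two tokens suffice. The conditions are that no
two topics respond identically to \(q\) and that the ratios of baseline shares
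have second moments. There is no exceptional set of parameters, and the result
covers the structural topic model. If \(m\) is an unknown smooth function, four
tokens suffice under a rank condition on the law of the shares. This condition
holds for an open dense set of laws, for every Dirichlet law and for almost
every logistic-normal law.

Second, we obtain root-\(n\) inference for the topics, the prevalence effects
and \((\beta,\delta)\) (Theorem~\ref{thm:clt}). The estimator requires no
nonconvex optimization, and it estimates neither the individual shares nor
their distribution.

Third, we determine which requirements are necessary
(Theorem~\ref{thm:nec}). For a bounded scalar covariate and a polynomial index,
the outcome is an exact characterization. Under regularity conditions, the
topics are identified if and only if the covariate has infinite support and the
responses are distinct. In particular, without covariates the Dirichlet
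assumption cannot simply be dropped. With \(J\) support points, the identified
set has a diameter exponentially small in \(J\).

Several ingredients have precedents. The derivative of a mixed logit
probability is a familiar second-moment expression \citep{Train2009}; see
\citet{Chernozhukov2019} for general multinomial models. In that literature the
alternatives are observed, whereas here they are the unknown topics. Removing a
random effect by a moment restriction follows the principle of
\citet{Bonhomme2012}. \citet{Hausman1998} use covariates to learn
misclassification rates in binary choice, and \citet{Khemakhem2020} use
auxiliary variables to identify latent factors. \citet{Henry2014} show that
covariates which shift mixture weights in an unrestricted way give only partial
identification. The eigenvector step comes from spectral topic estimation, and
the use of distinct tokens to remove measurement error is as in
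\citet{Jiang2026}. The limit theory combines average derivatives
\citep{Powell1989} with series regression \citep{Newey1997}.

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:id} and
\ref{sec:est} treat identification and inference. Section~\ref{sec:limits}
contains the converse results, and Section~\ref{sec:disc} concludes. All proofs
are in the Supplement.

\section{Model and target parameters}\label{sec:model}

\subsection{Observed data and topic prevalence}

The data \((Y_i,z_i,q_i,x_{i1},\ldots,x_{iN})\), \(i=1,\ldots,n\), are
independent and identically distributed. We drop the document index when
convenient. Tokens are coordinate vectors of \(\R^d\). The integers \(d\),
\(k\ge2\) and \(N\) are fixed as \(n\to\infty\). Given \((h,q,z)\), the tokens are
independent with mean \(Oh\). The matrix \(O\in\R^{d\times k}\) has rank \(k\) and
columns in the simplex \(\Delta^{d-1}\), and \(O^+=(O^\top O)^{-1}O^\top\). For
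\(\eta\in\R^k\) and \(a\in\Delta^{k-1}\), define
\[
  h(\eta,a)_j=\frac{a_je^{\eta_j}}{\sum_{l=1}^ka_le^{\eta_l}} .
\]

\begin{assumption}[Prevalence]\label{ass:prev}
There are a compact box \(\Q\subset\R^p\) with nonempty interior, a \(C^1\) index
\(m:\Q\to\R^k\) with \(\ones^\top m=0\), and a law \(G\) on \(\Delta^{k-1}\) with
the following property. For \(q\in\Q\), the conditional law \(\nu_q\) of the
shares given \(q\) is the law of \(h(m(q),a)\), where \(a\sim G\).
\end{assumption}

\begin{assumption}[Covariate variation]\label{ass:dens}
On \(\Q\), the covariate has a density \(f\) that is bounded away from zero.
\end{assumption}

The normalization \(\ones^\top m=0\) is harmless. Constants in \(m\) can be
absorbed into \(G\), so the prevalence parameter is the gradient of \(m\). The
difference \(\nabla m_j-\nabla m_l\) is the effect of \(q\) on \(\log(h_j/h_l)\).
The structural topic model is the case in which \(m\) is linear or a spline and
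the vector \(\{\log(a_j/a_1)\}_{j\ge2}\) is Gaussian.

The box \(\Q\) may be small, and the law of the shares is unrestricted outside
it. A spline index is therefore handled by placing \(\Q\) between knots. Discrete
covariates are handled by imposing Assumptions~\ref{ass:prev} and
\ref{ass:dens} within one of their cells.

A \emph{specification} is a tuple \((k,O,m,G)\) as above for which
\(\int_\Q\E(hh^\top\mid q)\,dq\) is nonsingular. This requirement excludes
redundant topics, and it follows from either set of conditions in
Section~\ref{sec:id}. Two specifications are \emph{equivalent} if they give the
same conditional law of the tokens for almost every covariate value in \(\Q\).

\subsection{Downstream response model}

\begin{assumption}[Response]\label{ass:resp}
We have \(Y=\beta^\top h+\delta^\top z+\varepsilon\), with
\(\E(z\varepsilon)=0\) and \(\E(x_j\varepsilon)=0\) for each token position \(j\).
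The second-moment matrix of \((h^\top,z^\top)^\top\) is nonsingular, and
\(\E(Y^4+\|z\|^4)<\infty\).
\end{assumption}

The controls may include \(q\) and may depend on \(h\) in any way. The intercept
is absorbed in \(\beta\). Since \(\E(x_1x_2^\top)=O\E(hh^\top)O^\top\) and
\(\E(x_1z^\top)=O\E(hz^\top)\), the orthogonality conditions give
\begin{equation}\label{eq:beta}
  \begin{pmatrix}\beta\\ \delta\end{pmatrix}
  =\begin{pmatrix}
    O^+\E(x_1x_2^\top)O^{+\top}&O^+\E(x_1z^\top)\\
    \E(zx_1^\top)O^{+\top}&\E(zz^\top)
  \end{pmatrix}^{-1}
  \begin{pmatrix}O^+\E(x_1Y)\\ \E(zY)\end{pmatrix}.
\end{equation}
Formula \eqref{eq:beta} deals with measurement error for any distribution of
the shares. The whole difficulty lies in finding \(O\).

\subsection{Observable conditional moments}

For \(r\ge1\), let \(M_r(q)=\E\{(Oh)^{\otimes r}\mid q\}\). When \(r\le N\), this
tensor equals \(\E(x_1\otimes\cdots\otimes x_r\mid q)\) and is observable. For a
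\(d\times d\) matrix \(C\), put
\[
  \Lop_r(C;q)=r\operatorname{sym}\{(C\otimes I\otimes\cdots\otimes I)M_r(q)\}
   -r\,M_{r+1}(q)(I,\ldots,I,C^\top\ones).
\]
Here \(\operatorname{sym}\) averages over permutations of the indices, and the
second term contracts the last index of \(M_{r+1}\) with \(C^\top\ones\). The map
\(\Lop_r\) is linear in \(C\) and is observable when \(N\ge r+1\). In particular,
\(\Lop_1(C;q)=CM_1(q)-M_2(q)C^\top\ones\).

\section{Population identification through prevalence operators}\label{sec:id}

\subsection{A differential moment identity}

Write \(\partial_t=\partial/\partial q_t\), and define the prevalence operators
\[
  C_t(q)=O\diag\{\partial_tm(q)\}O^+,\qquad t=1,\ldots,p.
\]
To a \(k\times k\) matrix \(K\) we attach the vector field
\[
  v_K(h)=Kh-h\,\ones^\top Kh .
\]
It is tangent to the hyperplane \(\ones^\top h=1\), and it vanishes there if
\(K\) is a scalar matrix.

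\begin{lemma}[Moment identity]\label{lem:identity}
Under Assumption~\ref{ass:prev}, for every \(G\) and every \(r\ge1\),
\begin{equation}\label{eq:identity}
  \partial_tM_r(q)=\Lop_r\{C_t(q);q\},\qquad q\in\Q .
\end{equation}
Moreover, \(\Lop_r(OKO^+;q)=0\) if and only if
\(\E\{\nabla\psi(h)^\top v_K(h)\mid q\}=0\) for all polynomials \(\psi\) of
degree at most \(r\).
\end{lemma}

\subsection{Uniqueness of the operators}

We give two sets of conditions under which \eqref{eq:identity} determines
\(C_t\). In both, we say that the topics have \emph{distinct responses} if no
difference \(m_j-m_l\), \(j\ne l\), is constant on \(\Q\).

\begin{condP}[Polynomial index]
We have \(N\ge2\), the index is a polynomial, and the topics have distinct
responses. Under \(G\), the coordinates of \(a\) are positive and
\(\E(a_j/a_l)^2<\infty\) for all \(j,l\).
\end{condP}

For a linear index, distinct responses means distinct coefficient vectors. One
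covariate is enough for any number of topics. The moment condition holds for
all logistic-normal laws, for their finite mixtures, and for all laws supported
away from the boundary of the simplex. The next lemma is the main step.

\begin{lemma}[Uniqueness from two tokens]\label{lem:two}
Suppose Assumption~\ref{ass:prev} and Condition P hold. Let \(K(q)\) be a
\(k\times k\) matrix of polynomials such that
\(\E\{v_{K(q)}(h)\mid q\}=0\) on \(\Q\). Then \(K(q)\) is a scalar matrix for
every \(q\).
\end{lemma}

The proof continues the equation analytically to a region where the topics are
ranked by frequency, and examines the coordinate of the rarest topic. The
continuation is only a device of proof. No observations outside \(\Q\) are
needed for it.

When the index is unknown, we solve \eqref{eq:identity} separately at each
\(q\), which calls for more equations. Call a law \(\nu\) on \(\Delta^{k-1}\)
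\emph{rigid} if
\[
  \int\nabla\psi^\top v_K\,d\nu=0
  \quad\text{for all polynomials \(\psi\) of degree at most three}
\]
holds only for scalar \(K\). By Lemma~\ref{lem:identity}, rigidity of \(\nu_q\) is
a rank condition on the observable map \(\Lop_3\).

\begin{condS}[Smooth index]
We have \(N\ge4\), the index is \(C^\infty\), the topics have distinct responses,
and \(\nu_q\) is rigid for each \(q\in\Q\).
\end{condS}

\begin{proposition}[Rigid laws]\label{prop:rigid}
For every \(k\ge2\):
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item every Dirichlet law is rigid;
\item the rigid laws form an open dense set in the weak topology;
\item the logistic-normal law is rigid for Lebesgue-almost every mean and
covariance matrix.
\end{enumerate}
\end{proposition}

By openness, rigidity at one covariate value extends to a box around it.
Condition S imposes no moment restriction, and it allows shares that are
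exactly zero.

\subsection{Topics, prevalence effects and regression coefficients}

\begin{theorem}[Identification]\label{thm:id}
Let Assumptions~\ref{ass:prev} and \ref{ass:dens} hold, and let
\((k',O',m',G')\) be a specification equivalent to the true one. Suppose that
either
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the true specification satisfies Condition P, and \(m'\) is a polynomial
of any degree; or
\item the true specification satisfies Condition S.
\end{enumerate}
Then \(k'=k\) and, after a relabeling of topics, \(O'=O\) and
\(\nabla m'=\nabla m\) on \(\Q\). Under Assumption~\ref{ass:resp},
\((\beta,\delta)\) is then identified by \eqref{eq:beta}.
\end{theorem}

The competing law \(G'\) need not satisfy any moment or rigidity condition. The
topic matrix is restricted only by its rank, so every word may occur in every
topic. The case \(d=k\) is included. It describes a classifier with unknown error
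rates that is applied to several items from each unit.

\begin{corollary}[Structural topic model]\label{cor:stm}
Let Assumptions~\ref{ass:prev} and \ref{ass:dens} hold. Consider
specifications in which \(\{\log(a_j/a_1)\}_{j\ge2}\) is Gaussian and \(m\) is a
polynomial, normalized to vanish at a given point. If the topics have distinct
responses, then two tokens per document identify \(k\), \(O\), \(m\), and the
Gaussian mean and covariance matrix, up to topic labels.
\end{corollary}

\section{Estimation and inference}\label{sec:est}

Set \(r=1\) under Condition P, and let \(L\) be a known upper bound on the degree
of \(m\). Set \(r=3\) under Condition S. Write \(F=(M_1,\ldots,M_{r+1})\).

\subsection{Empirical conditional moments}

Let \(Z_{is}\) be the average of \(x_{ij_1}\otimes\cdots\otimes x_{ij_s}\) over
ordered \(s\)-tuples of distinct positions, and let
\(Z_i=(Z_{i1},\ldots,Z_{i,r+1})\). Then \(Z_i\) is bounded and
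\(\E(Z_i\mid q_i)=F(q_i)\). Let \(b(q)\) be a basis of the polynomials of degree
at most \(\ell\) on \(\Q\), extended by zero outside \(\Q\). The series estimator is
\[
  \hat F(q)=\Big\{\frac1n\sum_iZ_ib(q_i)^\top\Big\}\hat H^{-1}b(q),
  \qquad \hat H=\frac1n\sum_ib(q_i)b(q_i)^\top .
\]
We take \(\ell\asymp n^\tau\) with \(0<\tau<1/(6p+8)\). Let \(\hat\Lop_r\) denote
\(\Lop_r\) computed from \(\hat F\).

\subsection{Operator, topic and coefficient estimators}

Fix a smooth weight \(w\) that is positive inside \(\Q\), is zero on its boundary
and integrates to one. Let \(\hat P\) be the projector onto the \(k\) leading
eigenvectors of \(\int w\hat M_2\). If \(k\) is unknown, count the eigenvalues that
exceed a threshold \(c_n\), where \(c_n\to0\) and \(\sqrt n\,c_n\to\infty\). Put
\[
  \hat{\mathcal C}=\{C:\ C=\hat PC\hat P,\ \tr C=0\}.
\]
Under Condition P, let \(\hat C_t(\cdot)\) minimize
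\begin{equation}\label{eq:lsP}
  \int_\Q w(q)\,\big\|\partial_t\hat M_1(q)-\hat\Lop_1\{C(q);q\}\big\|^2dq
\end{equation}
over polynomials \(C(\cdot)\) of degree at most \(L-1\) with coefficients in
\(\hat{\mathcal C}\). Under Condition S, let \(\hat C_t(q)\) minimize
\begin{equation}\label{eq:lsS}
  \big\|\partial_t\hat M_3(q)-\hat\Lop_3(C;q)\big\|^2
\end{equation}
over \(C\in\hat{\mathcal C}\), for each \(q\). Both are linear least squares
problems.

For a smooth function \(u:\Q\to\R^p\), define
\[
  \gamma[u]=\int_\Q w\sum_tu_t\,\partial_tm,\qquad
  \hat C[u]=\int_\Q w\sum_tu_t\,\hat C_t .
\]
The vector \(\gamma[u]\) is a weighted average prevalence effect. For a
polynomial index, every nonconstant coefficient has this form. Fix a function
\(u_0\) for which \(\gamma[u_0]\) has distinct entries. With distinct responses,
this excludes only finitely many hyperplanes of functions. For a linear index,
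almost every constant vector is admissible.

The columns of \(\hat O\) are the eigenvectors of \(\hat C[u_0]\) in the range of
\(\hat P\), scaled to sum to one and ordered by their eigenvalues. The true topics
are ordered by \(\gamma[u_0]\). We estimate \(\gamma[u]\) by the diagonal
\(\hat\gamma[u]\) of \(\hat O^+\hat C[u]\hat O\). Finally,
\((\hat\beta,\hat\delta)\) is given by \eqref{eq:beta}, with \(\hat O\) in place of
\(O\) and with the moments replaced by the full-sample mean \(\bar V\) of
\[
  V_i=(Z_{i2},\ Z_{i1}z_i^\top,\ z_iz_i^\top,\ Z_{i1}Y_i,\ z_iY_i).
\]
These operations are well defined with probability tending to one. On the
complementary event any convention may be used.

\subsection{Asymptotic linearity and standard errors}

Let \(\theta\) collect \(O\), \(\beta\), \(\delta\) and finitely many of the vectors
\(\gamma[u]\). The construction above has the form
\(\hat\theta=\Psi(\hat F,\bar V)\). Lemma~\ref{lem:map} shows that the derivative
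of \(\Psi\) at the truth is
\begin{equation}\label{eq:deriv}
  (\Delta,\Delta_V)\longmapsto\int_\Q\Phi(q)\Delta(q)\,dq+B\Delta_V ,
\end{equation}
where \(\Phi\) is a continuous matrix function and \(B\) is a matrix. Let
\(\hat\Phi\) and \(\hat B\) be the same quantities at \((\hat F,\bar V)\). Define
\(\omega=\Phi/f\) on \(\Q\) and \(\omega=0\) elsewhere, and let
\(\hat\omega(q)=(\int_\Q\hat\Phi b)^\top\hat H^{-1}b(q)\), entry by entry. Put
\begin{align*}
  \phi_i&=\omega(q_i)\{Z_i-F(q_i)\}+B(V_i-\E V_i),\\
  \hat\phi_i&=\hat\omega(q_i)\{Z_i-\hat F(q_i)\}+\hat B(V_i-\bar V).
\end{align*}

\begin{theorem}[Root-\(n\) inference]\label{thm:clt}
Let Assumptions~\ref{ass:prev}--\ref{ass:resp} hold, together with Condition P
or Condition S. Then the number of topics is selected correctly with
probability tending to one, and
\[
  \sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\phi_i+o_p(1)
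  \rightsquigarrow N(0,\Omega),\qquad \Omega=\E(\phi_i\phi_i^\top).
\]
Moreover, \(\hat\Omega=n^{-1}\sum_i\hat\phi_i\hat\phi_i^\top\) converges in
probability to \(\Omega\).
\end{theorem}

Hence \(c^\top\hat\theta\pm1.96\,(c^\top\hat\Omega c/n)^{1/2}\) is an asymptotic
95\% confidence interval whenever \(c^\top\Omega c>0\). The theorem covers both
regressions described in the introduction. Under Condition S it gives the
parametric rate although \(m\), \(G\), \(f\) and the law of the residual are all
nonparametric.

\section{Limits of identification}\label{sec:limits}

In this section we drop Assumption~\ref{ass:dens} and suppose that \(q\in\Q\)
almost surely. We also take the entries of \(O\) to be positive, so that small
perturbations of \(O\) remain topic matrices.

\begin{theorem}[Necessity]\label{thm:nec}
Let \((k,O,m,G)\) be a specification.
\begin{enumerate}[label=\textnormal{(\roman*)}]
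\item \emph{Tied responses.} Suppose \(m_1-m_2\) is constant. For all small
\(\lambda>0\), there is a specification with first topic
\(O_{:1}+\lambda(O_{:1}-O_{:2})\) that is equivalent for every \(N\). It gives the
same law to all the observables when \(\beta_1\) is replaced by
\(\beta_1+\lambda(\beta_1-\beta_2)\).
\item \emph{Finite support.} Suppose that \(q\) takes finitely many values and
that the support of \(G\) has nonempty interior in \(\Delta^{k-1}\). Fix \(N\). For
every matrix \(T\) close enough to \(I\) with \(\ones^\top T=\ones^\top\), there is
an equivalent specification \((k,OT,m,G')\) with \(1/2\le dG'/dG\le3/2\). Suppose
also that, given \((h,q,x_1,\ldots,x_N)\), the response is Bernoulli with mean
\(\beta^\top h\), where \(\beta\in(0,1)^k\). Then the two specifications give the
same law to \((Y,q,x_1,\ldots,x_N)\) when \(\beta\) is replaced by
\(T^\top\beta\).
\item \emph{One token.} Suppose \(N=1\) and \(G\) satisfies the moment
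requirement of Condition P. There are specifications \((k,O_n,m,G_n)\) that
satisfy this requirement with bounded moments and have
\(\|O_n-O\|\asymp n^{-2/5}\). The law of \((q_i,x_{i1})_{i\le n}\) under them is at
total variation distance \(o(1)\) from its law under \((k,O,m,G)\).
\end{enumerate}
\end{theorem}

Part (ii) includes a constant covariate. With an unrestricted distribution of
shares and no covariates, neither \(O\) nor \(\beta\) is identified at any fixed
document length. Part (iii) excludes uniformly root-\(n\) consistent estimation
of \(O\) from the covariate and a single word.

\begin{corollary}[Characterization]\label{cor:iff}
Let \(p=1\) and \(N\ge2\), and let \(m\) be a polynomial. Suppose that \(G\)
satisfies the moment requirement of Condition P and that its support has
nonempty interior. Then \(O\) is identified up to labels, among specifications
with a polynomial index, if and only if \(q\) has infinite support and the topics
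have distinct responses.
\end{corollary}

Covariates such as dates take finitely many values. The resulting ambiguity
decreases exponentially with the number of values, wherever they lie in \(\Q\).

\begin{proposition}[Size of the identified set]\label{prop:exp}
Let \(p=1\) and let Condition P hold. Fix \(L\ge\deg m\) and \(\bar c<\infty\).
There are constants \(c_0<\infty\) and \(\zeta<1\), not depending on the law of
\(q\), with the following property. If \(q\) has \(J\) support points, then every
equivalent \(k\)-topic specification whose index is a polynomial of degree at
most \(L\), with coefficients bounded by \(\bar c\), satisfies
\(\|O'-O\|\le c_0\zeta^J\) after relabeling.
\end{proposition}

\section{Discussion}\label{sec:disc}

Covariates are usually added to a topic model because their effects are of
interest. We have shown that they also determine what the topics are. This
makes fixed-length inference possible for correlated topics of unknown
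distribution, with no anchor words.

The identifying content lies in Assumption~\ref{ass:prev}. The covariate must
move the log-odds of the topics by the same amount in every document, be
independent of the baseline shares, and leave the topics unchanged. These
restrictions have the observable implication \eqref{eq:identity}, so the
residuals of \eqref{eq:lsP} and \eqref{eq:lsS} are natural diagnostics. When no
such covariate is available, a distributional approach such as that of
\citet{Jiang2026} remains appropriate.

Our limit theory is pointwise and keeps \(d\) and \(k\) fixed. Nearly tied
responses lead to weak identification, which it does not cover. We have not
studied finite-sample performance or semiparametric efficiency. We also do not
settle whether the logistic-normal model without covariates is identified from
a fixed number of tokens.

\appendix
\section{Supplementary material}

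Throughout, \(c\) and \(c'\) denote positive constants that may change from line
to line, and \(e_j\) is the \(j\)th coordinate vector.

\subsection{Moment identity and analyticity}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let \(C=OKO^+\) and \(\pi=Oh\). Since \(\ones^\top O=\ones^\top\), we have
\(Ov_K(h)=C\pi-\pi\,\ones^\top C\pi\). By the product rule, the derivative of
\((Oh)^{\otimes r}\) in the direction \(v_K(h)\) is
\[
  r\operatorname{sym}\{C\pi\otimes\pi^{\otimes(r-1)}\}
  -r\,\pi^{\otimes r}\,\ones^\top C\pi .
\]
Taking expectations gives
\begin{equation}\label{eq:latent}
  \Lop_r(OKO^+;q)=O^{\otimes r}\,\E\{D(h^{\otimes r})[v_K(h)]\mid q\},
\end{equation}
where \(D(\cdot)[v]\) denotes the derivative in the direction \(v\).

For fixed \(a\), direct differentiation shows that \(h=h(m(q),a)\) satisfies
\(\partial_th=v_K(h)\) with \(K=\diag\{\partial_tm(q)\}\). This derivative is
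bounded uniformly in \(a\), so we may differentiate under the expectation. This
proves \eqref{eq:identity}.

The map \(O^{\otimes r}\) is injective, so \eqref{eq:latent} vanishes if and only
if \(\E\{\nabla\psi^\top v_K\mid q\}=0\) for all homogeneous \(\psi\) of degree
\(r\). On the hyperplane \(\ones^\top h=1\), every polynomial of degree at most
\(r\) agrees with such a \(\psi\). Since \(v_K\) is tangent to the hyperplane, the
second assertion follows.
\end{proof}

Repeated differentiation shows in the same way that each \(M_r\) is \(C^\infty\)
when \(m\) is. For a polynomial index we need more.

\begin{lemma}[Analytic continuation]\label{lem:analytic}
Let \(m\) and \(\psi\) be polynomials, and let \(G\) be arbitrary. The function
\(q\mapsto\int\psi\{h(m(q),a)\}\,dG(a)\) is holomorphic on the neighborhood
\(\{q\in\mathbb C^p:\max_j|\operatorname{Im}m_j(q)|<\pi/4\}\) of \(\R^p\). It is
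bounded there by a constant that depends only on \(\psi\).
\end{lemma}

\begin{proof}
If \(\max_j|\operatorname{Im}\eta_j|<\pi/4\), then
\(\operatorname{Re}\sum_la_le^{\eta_l}\ge2^{-1/2}\sum_la_l|e^{\eta_l}|>0\). Hence
\(h(\eta,a)\) is holomorphic in \(\eta\) and \(|h(\eta,a)_j|\le\sqrt2\) for every
\(a\). An average of uniformly bounded holomorphic functions is holomorphic.
\end{proof}

\subsection{Population identification proofs}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Define \(h=h(m(q),a)\) for all \(q\in\R^p\). By Lemma~\ref{lem:analytic}, the
equation \(\E v_{K(q)}(h)=0\) extends from \(\Q\) to \(\R^p\).

\emph{Step 1: ranking the topics.}
Fix \(q_0\in\R^p\). Choose a direction \(u\) at which the leading homogeneous part
of every difference \(m_j-m_l\), \(j\ne l\), is nonzero. Along the line
\(q_0+su\), each difference is a nonconstant polynomial in \(s\). Relabel the
topics so that \(m_j-m_{j+1}\to+\infty\) as \(s\to+\infty\), for every \(j<k\). Put
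\(\rho_j=\exp(m_j-m_1)\). Then \(\rho_1=1\), and each ratio \(\rho_{j+1}/\rho_j\)
tends to zero faster than any power of \(s\).

\emph{Step 2: orders of the moments.}
Let \(y_j=a_j/a_1\). Then \(h_j/\rho_j=y_j/\sum_l\rho_ly_l\). The denominator is
at least one and tends to one. Each product \(y_jy_l\) is integrable, so dominated
convergence gives
\begin{equation}\label{eq:orders}
  \frac{\E h_j}{\rho_j}\to\E y_j\in(0,\infty),\qquad
  \frac{\E(h_jh_l)}{\rho_j\rho_l}\to\E(y_jy_l)\in(0,\infty).
\end{equation}
Consider the list of \(2k-1\) functions of \(s\)
\begin{equation}\label{eq:list}
  \E h_1,\ \ldots,\ \E h_k,\ \E(h_kh_2),\ \ldots,\ \E(h_kh_k).
\end{equation}
Their exact orders are
\(\rho_1,\ldots,\rho_k,\rho_k\rho_2,\ldots,\rho_k^2\). The ratio of each to its
predecessor therefore tends to zero faster than any power of \(s\). It follows
that the functions in \eqref{eq:list} satisfy no nontrivial linear relation with
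polynomial coefficients, because the first term with a nonzero coefficient would
dominate all the later ones.

\emph{Step 3: the rarest topic.}
Let \(g=K^\top\ones\), a vector of polynomials in \(s\). Replacing \(K\) by
\(K-g_1I\) does not change \(v_K\), so we may assume that \(g_1=0\). The \(k\)th
coordinate of \(\E v_K(h)=0\) is then
\[
  \sum_{l=1}^kK_{kl}\,\E h_l-\sum_{l=2}^kg_l\,\E(h_kh_l)=0 .
\]
By Step 2, \(g=0\). The equation \(\E v_K(h)=0\) now reads \(K\,\E h=0\). Applying
Step 2 to each row gives \(K=0\). Thus the original matrix is scalar along the
whole line, and in particular at \(q_0\).
\end{proof}

Either condition implies that \(\int_\Q\E(hh^\top\mid q)\,dq\) is nonsingular.
Otherwise there would be a vector \(\xi\ne0\) with \(\xi^\top h=0\) almost surely
for all \(q\in\Q\), by continuity in \(q\). The nonscalar matrix \(K=e_1\xi^\top\)
would then satisfy \(v_K(h)=0\) almost surely. This contradicts
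Lemma~\ref{lem:two} under Condition P, and rigidity under Condition S.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Take \(r=1\) in case (i) and \(r=3\) in case (ii). By
Assumption~\ref{ass:dens} and continuity, the two specifications have the same
\(M_1,\ldots,M_{r+1}\) throughout \(\Q\). The column space of \(\int_\Q M_2\) equals
that of \(O\) and that of \(O'\). Hence \(k'=k\) and \(O'=OT\), where \(T\) is
invertible and \(\ones^\top T=\ones^\top\). The prevalence operators of the
competing specification are
\[
  C_t'(q)=OT\diag\{\partial_tm'(q)\}T^{-1}O^+ .
\]
Both \(C_t\) and \(C_t'\) satisfy \eqref{eq:identity}. Subtracting the two
equations gives \(\Lop_r\{OK_t(q)O^+;q\}=0\), where
\[
  K_t(q)=T\diag\{\partial_tm'(q)\}T^{-1}-\diag\{\partial_tm(q)\}.
\]
In case (i), \(K_t\) is a polynomial, so it is scalar by Lemmas~\ref{lem:identity}
and \ref{lem:two}. In case (ii), it is scalar by Lemma~\ref{lem:identity} and
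rigidity. Its trace is zero, so \(K_t=0\).

Since the responses are distinct, the linear span of the vectors
\(\partial_tm(q)\) lies in none of the hyperplanes \(\{\gamma_j=\gamma_l\}\). It
therefore contains a vector \(\gamma\) with distinct entries. Taking the
corresponding linear combination of the equations \(K_t(q)=0\) gives
\(T\diag(\gamma')=\diag(\gamma)T\) for some \(\gamma'\). Each column of \(T\) is
thus an eigenvector of \(\diag(\gamma)\), and hence a multiple of a coordinate
vector. Because \(T\) is invertible with unit column sums, it is a permutation
matrix. After relabeling, \(T=I\), and \(K_t=0\) gives
\(\partial_tm'=\partial_tm\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stm}]
Condition P holds, so Theorem~\ref{thm:id} and the normalization determine \(k\),
\(O\) and \(m\). The moments \(\E(h\mid q)\) and \(\E(hh^\top\mid q)\) are then
determined on \(\Q\), and on \(\R^p\) by Lemma~\ref{lem:analytic}. The limits
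\eqref{eq:orders} determine \(\E y_j\) and \(\E(y_jy_l)\). If \(\log y\) is Gaussian
with mean \(\mu\) and covariance \(\Sigma\), then
\[
  \Sigma_{jl}=\log\frac{\E(y_jy_l)}{\E y_j\,\E y_l},\qquad
  \mu_j=\log\E y_j-\tfrac12\Sigma_{jj}. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

In each part, \(g=K^\top\ones\).

\emph{Part (i).}
Let \(\nu\) be Dirichlet with parameter \(\alpha\), and let
\(\alpha_0=\ones^\top\alpha\). Suppose \(K\) satisfies the equations in the
definition of rigidity. For a multi-index \(\iota\) and \(l\ne j\), the Dirichlet
moment formula gives
\[
  \frac{\E h^{\iota-e_j+e_l}}{\E h^\iota}
   =\frac{\alpha_l+\iota_l}{\alpha_j+\iota_j-1}\quad(\iota_j\ge1),\qquad
  \frac{\E h^{\iota+e_l}}{\E h^\iota}=\frac{\alpha_l+\iota_l}{\alpha_0+|\iota|}.
\]
The equation for \(\psi=h^\iota\), \(|\iota|\le3\), is therefore
\begin{equation}\label{eq:dir}
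  \sum_{j:\iota_j\ge1}\iota_j\Big\{K_{jj}
   +\frac{\sum_{l\ne j}K_{jl}(\alpha_l+\iota_l)}{\alpha_j+\iota_j-1}\Big\}
  =|\iota|\,\frac{g^\top(\alpha+\iota)}{\alpha_0+|\iota|}.
\end{equation}
For \(\iota=se_j\) with \(s=1,2,3\), this becomes
\[
  (K_{jj}-g_j)+\frac{\sum_{l\ne j}K_{jl}\alpha_l}{\alpha_j+s-1}
  +\frac{\alpha_0g_j-g^\top\alpha}{\alpha_0+s}=0 .
\]
Clearing denominators gives a polynomial in \(s\) of degree at most two with
three roots, so the display holds identically in \(s\). Its two poles are
different, so all three coefficients vanish. In particular, \(g\) has equal
entries. After subtracting a scalar matrix we have \(g=0\), \(K_{jj}=0\) and
\(\sum_{l\ne j}K_{jl}\alpha_l=0\) for every \(j\). Now take \(\iota=se_j+e_l\) with
\(l\ne j\) and \(s=1,2\). Equation \eqref{eq:dir} reduces to
\(K_{jl}/(\alpha_j+s-1)+K_{lj}/\alpha_l=0\). Comparing the two values of \(s\)
gives \(K_{jl}=0\).

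\emph{Part (ii).}
Consider the linear map that sends a traceless \(K\) to the integrals
\(\int\nabla\psi^\top v_K\,d\nu\), with \(\psi\) ranging over the monomials of
degree at most three. Let \(\mathcal D(\nu)\) be its Gram determinant in a fixed
basis. Then \(\nu\) is rigid if and only if \(\mathcal D(\nu)\ne0\). The
determinant is a polynomial in finitely many moments of \(\nu\), which proves
openness. If \(\nu_1\) is a Dirichlet law, then
\(\mathcal D\{(1-\lambda)\nu+\lambda\nu_1\}\) is a polynomial in \(\lambda\) that is
nonzero at \(\lambda=1\). It has finitely many zeros, which proves density.

\emph{Part (iii).}
On the logistic-normal family, \(\mathcal D\) is a real-analytic function of the
mean and the positive definite covariance matrix. The parameter set is
connected, so it suffices to find one rigid member. Let \(h_j\propto e^{\xi_j}\)
with \(\xi\sim N(0,\sigma^2I_k)\) and \(\sigma\ge1\). This law is exchangeable. Put
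\[
  \chi=\E(h_1h_2),\qquad \kappa=6\,\E\{h_1^2(1-h_1)h_2\}.
\]
We have \(\chi\le\E e^{-|\xi_1-\xi_2|}\le c/\sigma\). The event
\(\{0\le\xi_1\le\sigma,\ |\xi_2-\xi_1|\le1,\ \xi_l\le0\text{ for }l\ge3\}\) has
probability at least \(c'/\sigma\), and on it \(h_1\) and \(h_2\) are bounded away
from zero. Hence \(\kappa\ge c'/\sigma\).

Suppose \(K\) satisfies the equations in the definition of rigidity. Subtract a
scalar matrix so that \(\ones^\top g=0\), and write \(K=K_0+\diag(g)\). The columns
of \(K_0\) sum to zero, and
\(v_K(h)_j=(K_0h)_j+h_j\sum_lh_l(g_j-g_l)\).

First take \(\psi=h_ih_j^2\) with \(i\ne j\). The polynomial
\(\nabla\psi^\top v_K-K_{ij}h_j\) vanishes at every vertex of the simplex. After
homogenization it contains no pure power, so it is bounded by
\(c\|K\|\sum_{l\ne l'}h_lh_{l'}\). Taking expectations and using \(\E h_j=1/k\), we
get \(|K_{ij}|\le c\chi(\|K_0\|+\|g\|)\). The off-diagonal entries determine
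\(K_0\), so \(\|K_0\|\le c\chi\|g\|\) when \(\sigma\) is large.

Next take \(\psi=3h_j^2-2h_j^3\). By exchangeability and \(\ones^\top g=0\),
\[
  0=6\,\E\{h_j(1-h_j)(K_0h)_j\}+k\kappa g_j .
\]
Since \(\E\{h_j(1-h_j)\}=(k-1)\chi\), this gives
\(\kappa\|g\|\le c\chi\|K_0\|\le c\chi^2\|g\|\). For large \(\sigma\) we have
\(\kappa>c\chi^2\). Thus \(g=0\) and \(K_0=0\). \qed

\subsection{Series estimation of the conditional moments}

We use three classical facts about polynomials on a box. They follow from the
univariate results in \citet{DeVoreLorentz1993}, applied coordinate by
coordinate. A polynomial \(\psi\) of degree at most \(\ell\) satisfies the
Nikolskii inequality \(\|\psi\|_\infty\le c\ell^p\|\psi\|_{L^2(\Q)}\) and the Markov
inequality \(\|\psi\|_{C^1}\le c\ell^2\|\psi\|_\infty\). By Jackson's theorem, a
\(C^\infty\) function can be approximated in \(C^1(\Q)\) by such polynomials with an
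error that decreases faster than every power of \(\ell\).

\begin{lemma}[Series expansion]\label{lem:series}
Under the conditions of Theorem~\ref{thm:clt},
\(\|\hat F-F\|_{C^1}=o_p(n^{-1/4})\). For any continuous \(\Phi\) on \(\Q\), with
\(\omega=\Phi/f\) on \(\Q\) and \(\omega=0\) elsewhere,
\[
  \int_\Q\Phi(\hat F-F)=\frac1n\sum_i\omega(q_i)\{Z_i-F(q_i)\}+o_p(n^{-1/2}).
\]
If \(\|\hat\Phi-\Phi\|_\infty=o_p(1)\), then
\(n^{-1}\sum_i\|\hat\omega(q_i)-\omega(q_i)\|^2=o_p(1)\).
\end{lemma}

\begin{proof}
It suffices to treat scalar \(Z_i\) and \(\Phi\). The estimators do not depend on
the choice of basis, so take \(b\) orthonormal in \(L^2(\Q,f)\). Its dimension is
\(O(\ell^p)\). Since \(f\) is bounded below,
\[
  \sup_\Q\|b\|\le c\ell^p,\qquad
  \|\xi^\top b\|_{C^1}\le c\ell^{p+2}\|\xi\|\quad\text{for all vectors }\xi .
\]
Let \(S=n^{-1}\sum_ib(q_i)\{Z_i-F(q_i)\}\). The residuals are bounded and have
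conditional mean zero. Hence
\[
  \E\|S\|^2\le c\ell^p/n,\qquad
  \E\|\hat H-I\|^2\le\E\|b(q)\|^4/n\le c\ell^{3p}/n\to0 .
\]
Since \(F\) is \(C^\infty\) and \(\ell\asymp n^\tau\), there is a polynomial of degree
at most \(\ell\) within \(O(n^{-2})\) of \(F\) in \(C^1\). Least squares reproduces
this polynomial exactly. Therefore
\[
  \hat F-F=b^\top\hat H^{-1}S+R,\qquad
  \|R\|_{C^1}=O_p(\ell^{2p+2}n^{-2})=o_p(n^{-1}).
\]
This gives \(\|\hat F-F\|_{C^1}=O_p(\ell^{3p/2+2}n^{-1/2})\), which is
\(o_p(n^{-1/4})\) because \(\tau<1/(6p+8)\).

Put \(\xi=\int_\Q\Phi b=\E\{\omega(q)b(q)\}\). The function \(\omega\) is bounded,
and \(\xi^\top b\) is its projection on the span of \(b\) in \(L^2(\Q,f)\). Hence
\(\|\xi\|\le c\). Polynomials are dense in this space, so
\(\E\{\xi^\top b(q)-\omega(q)\}^2\to0\). Now
\[
  \int_\Q\Phi(\hat F-F)=\xi^\top S+O_p(\ell^{2p}/n)+o_p(n^{-1})
  =\xi^\top S+o_p(n^{-1/2}).
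\]
The difference between \(\xi^\top S\) and
\(n^{-1}\sum_i\omega(q_i)\{Z_i-F(q_i)\}\) has mean zero and variance \(o(1/n)\).
This proves the expansion.

Finally, let \(\hat\xi=\int_\Q\hat\Phi b\). Bessel's inequality gives
\(\|\hat\xi-\xi\|\le c\|\hat\Phi-\Phi\|_\infty\), so the vector
\(\xi_*=\hat H^{-1}\hat\xi-\xi\) has norm \(o_p(1)\). Thus
\[
  \frac1n\sum_i\{\hat\omega(q_i)-\xi^\top b(q_i)\}^2=\xi_*^\top\hat H\xi_*=o_p(1).
\]
By Markov's inequality for probabilities,
\(n^{-1}\sum_i\{\xi^\top b(q_i)-\omega(q_i)\}^2=o_p(1)\) as well.
\end{proof}

\subsection{Smoothness of the estimator and proof of Theorem~\ref{thm:clt}}

We regard \(\Psi\) as a function of a \(C^1\) map on \(\Q\), with values in tuples
of symmetric tensors, and of a finite-dimensional moment vector.

\begin{lemma}[Smooth estimator map]\label{lem:map}
Let Assumptions~\ref{ass:prev} and \ref{ass:resp} hold, together with Condition
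P or Condition S. Then \(\Psi\) is well defined near \((F,\E V_i)\), and
\[
  \Psi(F+\Delta,\E V_i+\Delta_V)
  =\theta+\int_\Q\Phi\Delta+B\Delta_V+O(\|\Delta\|_{C^1}^2+\|\Delta_V\|^2).
\]
The derivative has the form \eqref{eq:deriv} throughout a neighborhood of the
truth, and \((\Phi,B)\) depends continuously, in the supremum norm, on the point
of evaluation. The statements about the components \(O\) and \(\gamma[u]\) do not
require Assumption~\ref{ass:resp}.
\end{lemma}

\begin{proof}
At the truth, the matrix \(\vartheta=\int wM_2\) is positive semidefinite, has
rank \(k\), and has the same column space as \(O\). The projector \(P(\vartheta)\)
onto its \(k\) leading eigenvectors is therefore smooth in a neighborhood. Let
\(U_0\) be an orthonormal basis of the column space of \(O\). Then
\[
  U(\vartheta)=P(\vartheta)U_0\{U_0^\top P(\vartheta)U_0\}^{-1/2}
\]
is a smooth orthonormal basis of the range of \(P(\vartheta)\). The constraint set
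in the least squares problems is \(\{UKU^\top:\tr K=0\}\). At the truth it equals
\(\{OKO^+:\tr K=0\}\).

By Lemmas~\ref{lem:identity} and \ref{lem:two}, the normal matrix of
\eqref{eq:lsP} is nonsingular at the truth under Condition P. Under Condition S,
the normal matrix of \eqref{eq:lsS} is nonsingular for each \(q\) by rigidity, and
uniformly so by compactness. In both cases \(C_t\) is feasible and has zero
residual, so it is the unique solution at the truth. It follows that
\(\Psi(F,\E V_i)=\theta\).

Consider functionals of the form
\begin{equation}\label{eq:int}
  \mathcal I(F)=\int_\Q w(q)\,\Lambda\{q,F(q),\nabla F(q),\vartheta(F)\}\,dq ,
\end{equation}
where \(\Lambda\) is smooth near the true values of its arguments and is affine in
\(\nabla F\). Under Condition P, every entry of the normal equations has this
form. Under Condition S, the pointwise normal matrix depends only on
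\((F(q),\vartheta)\), so every entry of the averaged operator \(\hat C[u]\) has this
form, evaluated at \(\hat F\).

The remaining operations are smooth maps between finite-dimensional spaces.
They consist of inverting nonsingular matrices, forming the left inverse of a
matrix of full column rank, and computing the eigenvectors of
\(U^\top\hat C[u_0]U\). At the truth the eigenvalues of this last matrix are the
entries of \(\gamma[u_0]\), which are real and simple. The corresponding
eigenvectors, multiplied by \(U\), are multiples of the topics and so have nonzero
sums. Thus \(\Psi\) is a smooth function of \(\vartheta\), of the moment vector, and
of finitely many functionals \eqref{eq:int}.

Apply Taylor's theorem to \(\Lambda\), and integrate by parts. There is no boundary
term, because \(w\) vanishes on the boundary of \(\Q\). We obtain
\begin{align*}
  \mathcal I(F+\Delta)-\mathcal I(F)
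  ={}&\int_\Q\Big\{w\Lambda_F-\sum_t\partial_t(w\Lambda_{\partial_tF})\Big\}\Delta
   +\Big(\int_\Q w\Lambda_\vartheta\Big)\int_\Q w\Delta_2\\
   &+O(\|\Delta\|_{C^1}^2),
\end{align*}
where subscripts on \(\Lambda\) denote partial derivatives and \(\Delta_2\) is the
component of \(\Delta\) that perturbs \(M_2\). Because \(\Lambda\) is affine in
\(\nabla F\), the derivative \(\Lambda_{\partial_tF}\) does not involve \(\nabla F\).
The expression in braces therefore depends only on \(F\) and its first
derivatives, and does so continuously. The chain rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Lemma~\ref{lem:series} gives \(\int w(\hat M_2-M_2)=O_p(n^{-1/2})\). By Weyl's
inequality, the \(k\) leading eigenvalues of \(\int w\hat M_2\) have positive limits
and the others are \(O_p(n^{-1/2})\). The threshold rule therefore selects \(k\)
with probability tending to one.

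Assumption~\ref{ass:resp} gives \(\E\|V_i\|^2<\infty\), so
\(\bar V-\E V_i=O_p(n^{-1/2})\). By Lemma~\ref{lem:series}, the remainder in
Lemma~\ref{lem:map} at \((\hat F,\bar V)\) is \(o_p(n^{-1/2})\), and the linear term
is \(n^{-1}\sum_i\phi_i+o_p(n^{-1/2})\). The \(\phi_i\) are independent and
identically distributed, with mean zero and finite variance. The central limit
theorem gives the normal limit.

By Lemma~\ref{lem:map}, \(\hat\Phi\) and \(\hat B\) are consistent. The last
assertion of Lemma~\ref{lem:series}, the boundedness of \(Z_i\) and the uniform
consistency of \(\hat F\) then give \(n^{-1}\sum_i\|\hat\phi_i-\phi_i\|^2=o_p(1)\).
Consistency of \(\hat\Omega\) follows from the Cauchy--Schwarz inequality and the
law of large numbers.
\end{proof}

\subsection{Proofs for Section~\ref{sec:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
\emph{Part (i).}
After absorbing a constant into \(G\), we may assume that \(m_1=m_2\). Put
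\[
  a_1'=\frac{a_1}{1+\lambda},\qquad a_2'=a_2+\frac{\lambda a_1}{1+\lambda},\qquad
  a_j'=a_j\quad(j\ge3).
\]
The normalizing sum \(\sum_la_le^{m_l}\) is unchanged. Hence \(h'=h(m(q),a')\) is
obtained from \(h\) by the same linear formulas. With the stated changes to the
first topic and the first coefficient, \(O'h'=Oh\) and
\(\beta'^\top h'=\beta^\top h\) identically.

\emph{Part (ii).}
Let \(\eta_1,\ldots,\eta_J\) be the distinct values that \(m\) takes on the support
of \(q\). Let \(\Gamma(h)\) be the vector of nonconstant monomials of degree at most
\(N+1\) in \(h_1,\ldots,h_{k-1}\). Let \(W(a)\) stack the vectors
\(\Gamma\{h(\eta_j,a)\}\), \(j=1,\ldots,J\).

We claim that the covariance matrix \(\Sigma_W\) of \(W(a)\) under \(G\) is
nonsingular. It is enough to show that, if \(\psi_1,\ldots,\psi_J\) have degree at
most \(N+1\) and \(\sum_j\psi_j\{h(\eta_j,a)\}=0\) on an open subset of the simplex,
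then each \(\psi_j\) is constant on the simplex. Write
\[
  \psi_j\{h(\eta_j,a)\}=\frac{R_j(a)}{s_j(a)^{N+1}},\qquad
  s_j(a)=\sum_la_le^{\eta_{jl}},
\]
where \(R_j\) is a homogeneous polynomial of degree \(N+1\). By homogeneity the
relation holds on an open cone, so it is an identity of rational functions. The
\(\eta_j\) are distinct and have zero sums, so no two of the linear forms \(s_j\)
are proportional. Clearing denominators shows that \(s_j^{N+1}\) divides \(R_j\).
The two polynomials have the same degree, so their ratio is constant. This
proves the claim.

Let \(W_T\) stack the vectors \(\E_G\,\Gamma\{T^{-1}h(\eta_j,a)\}\), and define
\[
  \frac{dG'}{dG}(a)=1+\{W(a)-\E_GW\}^\top\Sigma_W^{-1}(W_T-\E_GW).
\]
The function \(W\) is bounded and \(W_T\to\E_GW\) as \(T\to I\). For \(T\) near \(I\),
this is therefore a probability density with values in \([1/2,3/2]\). By
construction \(\E_{G'}W=W_T\). Hence, at each support point of \(q\), the shares
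\(h'\) generated by \(G'\) have the same moments as \(T^{-1}h\) up to order \(N+1\).
Equivalently, \(Th'\) has the same moments as \(h\) up to that order. The
probability of any value of \((Y,x_1,\ldots,x_N)\) given \((h,q)\) is a polynomial in
\(h\) of degree at most \(N+1\). Under \((OT,T^\top\beta)\), it is the same polynomial
evaluated at \(Th'\). The two laws coincide.

\emph{Part (iii).}
Let \(\lambda=n^{-2/5}\), and let \(a^*\in\Delta^{k-1}\) be proportional to
\((1,\sqrt\lambda,\ldots,\sqrt\lambda)\). Let \(G_n\) put mass \(\lambda\) at \(a^*\)
and distribute the remaining mass according to \(G\). This increases each moment
\(\E(a_j/a_l)^2\) by at most one. Put
\[
  O_n=\frac{O-\lambda O_{:1}\ones^\top}{1-\lambda}.
\]
For large \(n\) this is a topic matrix of rank \(k\). It satisfies
\(O_ne_1=O_{:1}\) and \(\|O_n-O\|\asymp\lambda\). Uniformly on \(\Q\), we have
\(\|h(m(q),a^*)-e_1\|\le c\sqrt\lambda\). Writing \(\bar h(q)=\E_G\,h(m(q),a)\), the
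conditional word distribution under the new specification is within
\(c\lambda^{3/2}\) of
\[
  O_n\{(1-\lambda)\bar h(q)+\lambda e_1\}=O\bar h(q).
\]
The entries of \(O\bar h(q)\) are bounded away from zero. The \(\chi^2\) divergence
for one document is thus at most \(c\lambda^3\). For \(n\) documents it is at most
\((1+c\lambda^3)^n-1\), which tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Necessity follows from parts (i) and (ii) of Theorem~\ref{thm:nec}. For
sufficiency, note that equivalent specifications have the same \(M_1\) and \(M_2\)
on the support of \(q\), by continuity. An infinite support has an accumulation
point in \(\Q\). By Lemma~\ref{lem:analytic}, the moments then agree throughout
\(\Q\). This is the only use of Assumption~\ref{ass:dens} in the proof of
Theorem~\ref{thm:id}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
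Let \(F\) and \(F'\) be the pairs \((M_1,M_2)\) of the two specifications. The degree
and the coefficients of the indices are bounded. By Lemma~\ref{lem:analytic},
there is a fixed open rectangle in \(\mathbb C\), containing \(\Q\), on which each
entry of \(F'-F\) is holomorphic and bounded by a fixed constant. Each entry
vanishes at \(J\) distinct points of \(\Q\).

Map the rectangle conformally onto the unit disc. A fixed compact neighborhood of
\(\Q\) is mapped into a disc of radius \(r_0<1\). On that disc, the Blaschke factor
of each of the \(J\) zeros has modulus at most \(\zeta=2r_0/(1+r_0^2)<1\). Divide by
the product of these factors and apply the maximum principle. This bounds each
entry of \(F'-F\) by \(c\zeta^J\) on the neighborhood. Cauchy's estimate then gives
\(\|F'-F\|_{C^1}\le c\zeta^J\).

For large \(J\), the function \(F'\) lies in the neighborhood of
Lemma~\ref{lem:map}. The matrix \(\int wM_2'\) then has rank \(k\), with the same
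column space as \(O'\). The competing prevalence operator is feasible in
\eqref{eq:lsP} computed from \(F'\), and it has zero residual by
Lemma~\ref{lem:identity}. It is therefore the unique minimizer. The eigenvalues in
the eigenvector step are simple, so the topic component of \(\Psi\) at \(F'\) equals
\(O'\) up to labels. Lemma~\ref{lem:map} now gives \(\|O'-O\|\le c\zeta^J\). The
remaining finitely many values of \(J\) are covered by enlarging the constant.
\end{proof}

\end{document}
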